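\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}

\title{Positivity and real zeros in the enumeration of linear chord diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $(g,b)\neq(0,1)$, the connected chord diagrams of genus $g$ on $b$ backbones have a generating function of the form $z^{2g+b-1}R_{g,b}(z)(1-4z)^{3-3g-5b/2}$. We prove for all $g$ and $b$ that the polynomial $R_{g,b}$ has degree exactly $g+b-2$ and that each of its coefficients is a positive integer. The case $b=1$ is a conjecture of Andersen, Penner, Reidys and Waterman. We further prove that the zeros of $R_{g,b}$ are real, negative and simple, in every genus if $b\le2$ and in all sufficiently large genera for each $b\geq3$, and we place each zero in an explicit interval. The two real-rootedness conjectures of Li and Reidys follow.
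\end{abstract}

\section{Introduction}

A chord diagram on $b$ backbones is a perfect matching of finitely many points lying on $b$ ordered and oriented intervals. Thickening the intervals and chords of a connected diagram yields a surface, and so a genus. Let ${\bf c}_{g,b}(n)$ count the connected diagrams of genus $g$ with $n$ chords, and put ${\bf C}_{g,b}(z)=\sum_n{\bf c}_{g,b}(n)z^n$. We drop the index $b$ when it equals one. These series enumerate topological types of RNA complexes and determine the numbers of cells in moduli spaces of bordered surfaces \cite{ACPRS}.

Starting from the Harer--Zagier formula \cite{HZ}, Andersen, Penner, Reidys and Waterman \cite{APRW} showed for $g\ge1$ that
$${\bf C}_g(z)=P_g(z)(1-4z)^{\frac12-3g},\qquad P_g(z)=z^{2g}R_g(z),$$
with $R_g$ an integral polynomial of degree at most $g-1$ that does not vanish at $0$ or $1/4$. For instance,
\begin{gather*}
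R_1=1,\qquad R_2=21(1+z),\qquad R_3=11(135+558z+158z^2),\\
R_4=143(1575+13689z+18378z^2+2339z^3).
\end{gather*}
They left open whether the degree is always $g-1$ and the coefficients are always positive. The same positivity was observed for two backbones in \cite{Two}, and it is visible in the examples with up to five backbones computed in \cite{ACPRS}.

What has been proved since is positivity in another basis. Write
\begin{equation}\label{E:K}
{\bf C}_g(z)=\frac1{\sqrt{1-4z}}\,K_g\Bigl(\frac z{1-4z}\Bigr),\quad\text{so that}\quad
K_g(x)=x^{2g}(1+4x)^{g-1}R_g\Bigl(\frac x{1+4x}\Bigr).
\end{equation}
The coefficients of $x^{-2g}K_g(x)$ are positive integers \cite{LR,ACNP1}, and Li and Reidys \cite{LR} proved that they are log-concave. Andersen, Chekhov, Norbury and Penner \cite{ACNP2} extended this positivity to all $b$ by topological recursion. As noted in \cite{ACNP1}, positivity for $R_g$ implies positivity for $K_g$, but the inverse substitution introduces signs. Li and Reidys conjectured the stronger statement that all zeros of $K_g$ lie in $(-\frac14,0]$, and also that their generating polynomial of genus $g$ shapes has only real zeros.

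We prove all of these conjectures. Theorem \ref{T:pos} treats any number of backbones: for $(g,b)\ne(0,1)$,
$${\bf C}_{g,b}(z)=\frac{z^{2g+b-1}R_{g,b}(z)}{(1-4z)^{3g-3+5b/2}},$$
where $R_{g,b}$ has degree exactly $d=g+b-2$ and positive integer coefficients. Like \cite{ACNP2}, we use the loop equations. The new point is to replace a basis by a redundant spanning set, in which the recursion is both free of subtractions and homogeneous in the order of the poles.

We then turn to the zeros. For $z=-1/(4y^2)$ with $y>0$, define
$$\theta(z)=\arctan\frac{\pi/2}{y\sqrt{1+y^2}+\arsinh y}.$$
Theorem \ref{T:zeros} shows, for $b=1,2$ and every genus, that $R_{g,b}$ has $d$ simple zeros $0>z_1>\dots>z_d$, and that
\begin{equation}\label{E:loc}
\frac{(2l-1)\pi}{4d+1}<\theta(z_l)<\frac{(2l+1)\pi}{4d+1},\qquad 1\le l\le d.
\end{equation}
The proof writes ${\bf C}_g$ on the negative axis as an integral governed by a convex function. Theorem \ref{T:large} gives the same conclusion for each $b\ge3$ and all but finitely many $g$. We expect $R_{g,b}$ to be real-rooted in the remaining cases too, but there we prove only the exact degree and positivity.

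\section{Background and Notation}

\subsection{Chord diagrams on several backbones}

Draw the backbones in the real axis and the chords in the upper half-plane. The genus $g$ and the number $r\geq1$ of boundary components of the resulting fatgraph satisfy $b-n=2-2g-r$. Hence ${\bf c}_{g,b}(n)=0$ for $n<2g+b-1$. For one backbone, the Harer--Zagier formula \cite{HZ} states that
\begin{equation}\label{E:HZ}
1+2\sum_{n,g}\frac{{\bf c}_g(n)N^{n+1-2g}}{(2n-1)!!}\,v^{n+1}=G(v),\qquad G(v)=\Bigl(\frac{1+v}{1-v}\Bigr)^N.
\end{equation}
Let $W_{g,b}(x_1,\dots,x_b)$ be the sum of $\prod_ix_i^{-\mu_i-1}$ over the connected diagrams of genus $g$, where $\mu_i$ is the number of endpoints on the $i$th backbone. Then
\begin{equation}\label{E:diag}
W_{g,b}(x,\dots,x)=x^{-b}\,{\bf C}_{g,b}(x^{-2}).
\end{equation}
We write $[s^k]F$ for the coefficient of $s^k$ in $F$.

\subsection{The loop equation}

Put $I=\{2,\dots,b\}$ and $x_J=(x_i)_{i\in J}$ for $J\subseteq I$. Removing the first chord of the first backbone gives the classical loop equation \cite{WL,Ey}. For $(g,b)\neq(0,1)$ it reads
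\begin{align}
xW_{g,b}(x,x_I)={}&W_{g-1,b+1}(x,x,x_I)+\sum_{h=0}^g\sum_{J\subseteq I}W_{h,|J|+1}(x,x_J)\,W_{g-h,b-|J|}(x,x_{I\setminus J})\notag\\
&+\sum_{i\in I}\frac{\partial}{\partial x_i}\,\frac{W_{g,b-1}(x,x_{I\setminus i})-W_{g,b-1}(x_i,x_{I\setminus i})}{x-x_i},\label{E:loop}
\end{align}
where terms of negative genus vanish. With $\sigma(x)=\sqrt{x^2-4}\sim x$, the well-known first cases are
\begin{equation}\label{E:init}
\begin{aligned}
W_{0,1}&=\frac{x-\sigma(x)}2,&
2W_{0,2}(x,t)&=\frac\partial{\partial t}\,\frac{\sigma(t)/\sigma(x)-1}{x-t},\\
W_{1,1}&=\frac1{\sigma(x)^5},&
W_{0,3}&=\frac{2(x_1x_2+x_1x_3+x_2x_3+4)}{\sigma(x_1)^3\sigma(x_2)^3\sigma(x_3)^3}.
\end{aligned}
\end{equation}
In particular $W_{0,2}(x,x)=\sigma(x)^{-4}$.

\subsection{Coordinates on the negative axis}

For $y>0$ we set
$$z=-\frac1{4y^2},\qquad\rho=\sqrt{1+y^2},\qquad B=y\rho+\arsinh y,\qquad Z=B-\frac{i\pi}2=|Z|e^{-i\theta}.$$
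Then $dB/dy=2\rho$, and $\theta=\theta(z)$ increases from $0$ to $\pi/2$ as $z$ decreases from $0$ to $-\infty$. From $y^2\rho^2\le B^2\le y^2(\rho+1)^2\le2(\rho^4-1)$ we get
\begin{equation}\label{E:Z}
\tfrac12\rho^2\le|Z|\le\tfrac\pi2\rho^2.
\end{equation}
Powers of complex numbers are principal values.

\section{The generating function of genus $g$ on $b$ backbones}

We introduce the linearly dependent family
$$e_{k,j}(x)=\frac{x^j}{\sigma(x)^{2k+3}},\qquad k\ge0,\quad0\le j\le2k+1.$$
Let $\mathcal E(b,m)$ be the set of linear combinations, with non-negative integer coefficients, of the products $e_{k_1,j_1}(x_1)\cdots e_{k_b,j_b}(x_b)$ in which $k_1+\dots+k_b$ is \emph{exactly} $m$. Define also
$$(Lf)(x,t)=\frac1{\sigma(x)}\,\frac\partial{\partial t}\,\frac{\sigma(t)f(x)/\sigma(x)-f(t)}{x-t}.$$

\begin{lemma}\label{L:L}
The function $Le_{k,j}$ is the sum of
$e_{k+1,j+1}(x)e_{0,1}(t)+4e_{k+1,j}(x)e_{0,0}(t)$
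and an element of $\mathcal E(2,k+1)$.
\end{lemma}

\begin{proof}
Let $D(x)=x^2-4$ and $\nabla u=(u(t)-u(x))/(x-t)$. For $u=e_{k,j}/\sigma=x^j/D^{k+2}$ we have
$$Le_{k,j}=-\sigma(x)^{-1}\,\partial_t\bigl(\sigma(t)\nabla u\bigr).$$
As $j\le2k+2$, we can factor $u=u_0u_1\cdots u_{k+1}$ with $u_0=1/D$ and each other factor equal to $1/D$, $x/D$ or $x^2/D$. These three functions satisfy
$$\nabla\frac1D=\frac{x+t}{D(x)D(t)},\qquad\nabla\frac xD=\frac{xt+4}{D(x)D(t)},\qquad\nabla\frac{x^2}D=\frac{4(x+t)}{D(x)D(t)}.$$
Consider the telescoping sum
$$\nabla u=\sum_{m=0}^{k+1}u_0(t)\cdots u_{m-1}(t)\,(\nabla u_m)\,u_{m+1}(x)\cdots u_{k+1}(x).$$
Its $m$th term is a non-negative integer combination of fractions $x^pt^qD(x)^{-l-1}D(t)^{-m-1}$ with $l=k+1-m$, $p\le2l+1$ and $q\le2m+1$. Such a fraction contributes
$$e_{l,p}(x)\bigl((2m+1-q)\,e_{m,q+1}(t)+4q\,e_{m,q-1}(t)\bigr)$$
to $Le_{k,j}$. Both coefficients are non-negative, and each vanishes when the corresponding index is out of range. The term $m=0$ gives the two stated products.
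\end{proof}

\begin{lemma}\label{L:cone}
If $2g+b\ge3$, then $W_{g,b}\in\mathcal E(b,3g-3+b)$.
\end{lemma}

\begin{proof}
We use induction on $2g+b$, starting from eq.~(\ref{E:init}). Let $2g+b\ge4$. In eq.~(\ref{E:loop}), move the two products containing $W_{0,1}$ to the left, and combine the two products containing $W_{0,2}(x,x_i)$ with the $i$th term of the last sum. By eq.~(\ref{E:init}), this gives
\begin{align}
W_{g,b}(x,x_I)={}&\frac1{\sigma(x)}\Bigl(W_{g-1,b+1}(x,x,x_I)+{\sum_{h,J}}'\,W_{h,|J|+1}(x,x_J)W_{g-h,b-|J|}(x,x_{I\setminus J})\Bigr)\notag\\
&+\sum_{i\in I}\bigl(LW_{g,b-1}(\,\cdot\,,x_{I\setminus i})\bigr)(x,x_i),\label{E:rec}
\end{align}
where the prime excludes factors $W_{0,1}$ and $W_{0,2}$. The induction hypothesis applies to every $W$ on the right. The first line lies in $\mathcal E(b,3g-3+b)$ because $\sigma^{-1}e_{k,j}e_{k',j'}=e_{k+k'+2,\,j+j'}$, and the second does by Lemma \ref{L:L}.
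\end{proof}

\begin{theorem}\label{T:pos}
For all $g\ge0$ and $b\ge1$ with $(g,b)\ne(0,1)$, we have
$${\bf C}_{g,b}(z)=\frac{z^{2g+b-1}R_{g,b}(z)}{(1-4z)^{3g-3+5b/2}},$$
where $R_{g,b}$ is a polynomial of degree exactly $d=g+b-2$ whose $d+1$ coefficients are all positive integers. In particular, $P_g$ has degree $3g-1$, and $[z^n]P_g>0$ for $2g\le n\le3g-1$.
\end{theorem}

\begin{proof}
Put $Q_{g,b}(x)=\sigma(x)^{6g-6+5b}\,W_{g,b}(x,\dots,x)$. Then $Q_{0,2}=Q_{1,1}=1$ and $Q_{0,3}=6x^2+8$. By Lemma \ref{L:cone}, every $Q_{g,b}$ is a polynomial with non-negative integer coefficients. By eq.~(\ref{E:diag}),
$$Q_{g,b}(x)=x^{6g-6+4b}(1-4x^{-2})^{3g-3+5b/2}\,{\bf C}_{g,b}(x^{-2}).$$
Since ${\bf C}_{g,b}(z)$ is divisible by $z^{2g+b-1}$, the polynomial $Q_{g,b}$ is even of degree at most $2d$. The asserted formula therefore holds with $x^{2d}R_{g,b}(x^{-2})=Q_{g,b}(x)$.

It remains to see that each of $1,x^2,\dots,x^{2d}$ occurs in $Q_{g,b}$. For $2g+b\ge4$, eq.~(\ref{E:rec}) and Lemma \ref{L:L} give the coefficientwise inequality
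$$Q_{g,b}\ \ge\ Q_{g-1,b+1}+(b-1)(x^2+4)\,Q_{g,b-1}.$$
The claim follows by induction on $2g+b$, using the first summand if $b=1$ and the second if $b\ge2$.
\end{proof}

For example, the rule in Lemma \ref{L:L} turns $W_{1,1}=e_{1,0}$ into $(15x^2+12)/\sigma^{10}$ on the diagonal. Adding $Q_{0,3}$ to the numerator gives $R_{1,2}=21+20z$, in agreement with \cite{Two}.

\section{Zeros for one and two backbones}

Given $d\geq1$, let $\theta_l=(2l+1)\pi/(4d+1)$, so that $\theta_{d-1}<\pi/2<\theta_d$.

\begin{lemma}\label{L:sign}
Let $d=g+b-2\geq1$. Suppose that $(-1)^lR_{g,b}(z)>0$ when $\theta(z)=\theta_l$, for $0\le l\le d-1$. Then $R_{g,b}$ has $d$ simple negative zeros, and they satisfy eq.~(\ref{E:loc}).
\end{lemma}

\begin{proof}
By Theorem \ref{T:pos}, the degree is $d$ and the sign is $(-1)^d$ as $\theta\to\pi/2$. Each of the $d$ intervals in eq.~(\ref{E:loc}) thus contains a zero.
\end{proof}

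For $g\ge1$ and $0<r<1$, define
\begin{equation}\label{E:w}
w_g(y)=\frac{4^g}{2y}\,{\bf C}_g(z)=\frac{y^{2g-2}R_g(z)}{2\cdot4^g\rho^{6g-1}},\qquad
\psi(r)=\frac{y^2}{r^2}+\artanh(r^2).
\end{equation}

\begin{lemma}\label{L:int}
With $\alpha=2g-\frac12$, we have
$$w_g(y)=\frac{2\Gamma(\alpha)}{\pi^{3/2}}\,\im\int_0^1\Bigl(\psi(r)-\frac{i\pi}2\Bigr)^{-\alpha}dr.$$
\end{lemma}

\begin{proof}
Let $\phi(s)=\artanh(\sqrt s)/\sqrt s=\int_0^1(1-st^2)^{-1}dt$, so that $G(v)=\exp(2Nv\phi(v^2))$. With $m=n+1-2g$, eq.~(\ref{E:HZ}) gives
$${\bf c}_g(n)=\frac{(2n-1)!!\,2^{m-1}}{m!}\,[s^g]\phi^m=\frac{4^{n-g}\,\Gamma(m+\alpha)}{\sqrt\pi\,m!}\,[s^g]\phi^m.$$
Summing the binomial series, we obtain
$${\bf C}_g(z)=\frac{\Gamma(\alpha)}{4^g\sqrt\pi}\,(4z)^{2g-1}\,[s^g]\bigl(1-4z\phi(s)\bigr)^{-\alpha}.$$
Both sides are polynomials times $(1-4z)^{\frac12-3g}$, so the identity holds for all $z<0$. Thus
$$w_g(y)=-\frac{\Gamma(\alpha)}{2\sqrt\pi}\,[s^g]F(s),\qquad F(s)=(y^2+\phi(s))^{-\alpha}.$$

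The function $\phi$ is analytic off $[1,\infty)$, positive on $(-\infty,1)$, and non-real off the real axis. It tends to $0$ at $\infty$ and to $\infty$ at $1$, and on the cut
$$\phi(r^{-4}+i0)=r^2\bigl(\artanh(r^2)+i\pi/2\bigr).$$
Hence $F$ is analytic and bounded off $[1,\infty)$. As $g\ge1$, we may wrap Cauchy's contour around the cut. The substitution $s=r^{-4}$ then yields
$$[s^g]F=\frac1\pi\int_1^\infty\im F(s+i0)\,\frac{ds}{s^{g+1}}=\frac4\pi\,\im\int_0^1\Bigl(\psi(r)+\frac{i\pi}2\Bigr)^{-\alpha}r^{4g-1-2\alpha}\,dr.$$
The exponent $4g-1-2\alpha$ is zero, and conjugating the integrand finishes the proof.
\end{proof}

The next step follows the idea of P\'olya's work \cite{Po} on trigonometric integrals, where a monotone density forces alternating signs.

\begin{lemma}\label{L:convex}
For each $y>0$ there is a positive measure $\nu$ on $(0,\infty)$, independent of $g$, such that $\int T\,d\nu(T)=1$ and, with $a_g=2g-\frac32$,
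$$w_g(y)=\frac{2\Gamma(a_g)}{\pi^{3/2}|Z|^{a_g}}\,\im\bigl(e^{ia_g\theta}H_g\bigr),\qquad
H_g=\int\Bigl(1-\Bigl(1+\frac TZ\Bigr)^{-a_g}\Bigr)d\nu(T).$$
Moreover $\re H_g>0$.
\end{lemma}

\begin{proof}
The function $\psi$ is strictly convex, since $\artanh(r^2)$ has non-negative Taylor coefficients. It is infinite at both ends of $(0,1)$, and its minimum, at $r^2=y/\rho$, is $B$. The length $\ell(\tau)$ of the interval $\{\psi\le B+\tau\}$ is therefore continuous and concave in $\tau\geq0$, and it increases from $0$ to $1$. Consequently $\ell'(\tau)=\nu((\tau,\infty))$ for a positive measure $\nu$ with $\int T\,d\nu=1$. The integral in Lemma \ref{L:int} equals
$$\int_0^\infty(Z+\tau)^{-a_g-1}\ell'(\tau)\,d\tau=\int\!\!\int_0^T(Z+\tau)^{-a_g-1}d\tau\,d\nu(T)=\frac{Z^{-a_g}}{a_g}\,H_g.$$
Finally, $\re Z>0$ gives $|1+T/Z|>1$, so the integrand of $H_g$ has positive real part.
\end{proof}

\begin{theorem}\label{T:zeros}
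Let $b=1$ and $g\ge1$, or $b=2$ and $g\ge0$. Then all zeros of $R_{g,b}$ are real, negative and simple, and they satisfy eq.~(\ref{E:loc}).
\end{theorem}

\begin{proof}
We treat $R_g$ and $R_{g-1,2}$ together. Both have degree $d=g-1$, and we may assume $g\ge2$. Let $\theta=\theta_l$ with $0\le l\le d-1$. Then $a_g\theta=(l+\frac12)\pi$, and Lemma \ref{L:convex} gives
\begin{equation}\label{E:alt}
(-1)^lw_g=\frac{2\Gamma(a_g)}{\pi^{3/2}|Z|^{a_g}}\,\re H_g>0.
\end{equation}
By eq.~(\ref{E:w}) and Lemma \ref{L:sign}, this proves the theorem for one backbone.

The zero $-21/20$ of $R_{1,2}$ lies to the left of the zero of $R_2$, so it too satisfies eq.~(\ref{E:loc}). Now let $g\ge3$. The case $b=1$ of eq.~(\ref{E:rec}) is the identity $R_{g-1,2}=R_g-z\sum_{h=1}^{g-1}R_hR_{g-h}$ of \cite{Two}, that is,
$$\frac{y^{2g-2}}{4^g\rho^{6g-2}}\,R_{g-1,2}(z)=2\rho w_g+\sum_{h=1}^{g-1}w_hw_{g-h}.$$
It suffices to show that the first term on the right dominates at $\theta=\theta_l$.

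Since $\frac\pi2-\theta\ge3\pi/(4a_g)$, we have $a_g\cos\theta\ge\frac32$. With $t=T/|Z|$ it follows that
$$|1+T/Z|^{a_g}\ge(1+t\cos\theta)^{a_g}\ge1+\tfrac32t.$$
The integrand of $H_g$ thus has real part at least $3t/(2+3t)$. For $1\le k<g$, the integrand of $H_k$ has modulus at most
$$\min(2,a_kt)\le\Bigl(2+\frac23a_k\Bigr)\frac{3t}{2+3t}\le\frac{4g}3\cdot\frac{3t}{2+3t}.$$
Hence $|H_k|\le\frac43g\re H_g$, and eq.~(\ref{E:alt}) gives
$$|w_{g-h}|\le\frac{4g}3\,\frac{\Gamma(2g-2h-\frac32)}{\Gamma(2g-\frac32)}\,|Z|^{2h}\,|w_g|.$$
On the other hand $|\psi-i\pi/2|\ge|Z|$, so Lemma \ref{L:int} and eq.~(\ref{E:Z}) give
$$|w_h|\le\frac{\sqrt2}\pi\,\Gamma(2h-\tfrac12)\,\rho\,|Z|^{-2h}.$$
For $1\le h\le g/2$, log-convexity yields $\Gamma(2h-\frac12)\Gamma(2g-2h-\frac32)\le\Gamma(\frac32)\Gamma(2g-\frac72)$. By the symmetry $h\leftrightarrow g-h$, we conclude for $g\geq3$ that
$$\sum_{h=1}^{g-1}|w_hw_{g-h}|\le\frac4{3\sqrt{2\pi}}\cdot\frac{g^2}{(2g-\frac52)(2g-\frac72)}\,\rho|w_g|<\rho|w_g|.$$
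So $R_{g-1,2}$ has the sign of $w_g$ at $\theta_l$, and Lemma \ref{L:sign} applies.
\end{proof}

Li and Reidys \cite{LR} call a planted unicellular map a shape if its vertices have degree at least three. They show that the shapes of genus $g$, counted by edges, have generating polynomial $S_g(x)=K_g(x(1+x))$. The following statements are their conjectures.

\begin{corollary}
For every $g\ge1$, the zeros of $K_g$ lie in $(-\frac14,0]$ and those of $S_g$ are real. The coefficient sequences of $K_g$ and $S_g$ are infinitely log-concave.
\end{corollary}

\begin{proof}
By eq.~(\ref{E:K}), the non-zero roots of $K_g$ are the $g-1$ numbers $z_l/(1-4z_l)\in(-\frac14,0)$. For $c\in(-\frac14,0]$, both solutions of $x(1+x)=c$ lie in $[-1,0]$. Finally, by Br\"and\'en's theorem \cite{Br}, a polynomial with non-negative coefficients and only real zeros has an infinitely log-concave coefficient sequence.
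\end{proof}

\section{Zeros for several backbones in large genus}

Fix $b\ge3$. We first estimate the derivatives of $w_h$ uniformly in $y$, and then insert the estimates into a determinantal formula. Such formulas were used for the large genus asymptotics of intersection numbers in \cite{EGGGL}. Implied constants depend only on $b$ and on the order $j$ of a derivative.

For $\re\lambda>0$, let
$$J(y)=\int_0^1e^{-\lambda\psi(r)}dr,\qquad
\gamma(\lambda)=\frac{\Gamma(1+\lambda/2)\,(2e/\lambda)^{\lambda/2}}{\sqrt{\pi\lambda}},\qquad
E=\sqrt{\pi\lambda}\,\gamma(\lambda)e^{-\lambda B}.$$
By Stirling's formula, $\gamma>1$ on the positive axis. In the closed right half-plane, $\gamma(\lambda)\to1$ as $\lambda\to\infty$, and $\gamma(\lambda)=O(1+|\lambda|^{-1/2})$.

\begin{lemma}\label{L:J}
Put $\delta=1/(|\lambda|\rho^2)$. For each $j\ge0$,
$$J^{(j)}(y)=\frac E{2\lambda\rho^2}\,(-2\lambda\rho)^j(1+\eta_j),$$
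where $\eta_j=O(\delta)$ if $\delta\le1$ and $\eta_j=O(\delta^j)$ if $\delta\ge1$.
\end{lemma}

\begin{proof}
Differentiation under the integral gives
\begin{equation}\label{E:ODE}
J'''-4\lambda^2(\rho^2J'-yJ)=4\lambda^2y\int_0^1\partial_r\bigl((r-r^{-3})e^{-\lambda\psi}\bigr)dr=0.
\end{equation}
Define $\xi,u,v$ by
$$J/\rho=E\xi,\qquad-\rho^2(J/\rho)'=E(u-v),\qquad J''=2\lambda E(u+v).$$
With a dot for $d/dB$ and $\beta=1/(2\rho^3)$, eq.~(\ref{E:ODE}) becomes
$$\dot u=\tfrac12\beta\xi,\qquad\dot\xi=\lambda\xi-\beta(u-v),\qquad\dot v=2\lambda v-\tfrac12\beta\xi.$$
Apply Watson's lemma to $J=\frac12\int_1^\infty e^{-\lambda y^2t}\bigl(\frac{t-1}{t+1}\bigr)^{\lambda/2}t^{-3/2}dt$ and its derivatives, and use $B=y^2+\frac12+\log(2y)+o(1)$. For fixed $\lambda$ and $y\to\infty$, this gives $J^{(j)}\sim(-2\lambda y)^jE/(2\lambda y^2)$, so $(u,v,\xi)\to(1,0,0)$. The derivative of $2|u|^2+2|v|^2+|\xi|^2$ is $(8|v|^2+2|\xi|^2)\re\lambda\ge0$, so this quantity never exceeds $2$.

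The function $\zeta=\lambda\xi-\beta(u+v)$ satisfies $\dot\zeta=\lambda\zeta-\dot\beta(u+v)$. Therefore
$$\zeta=\int_B^\infty e^{-\lambda(s-B)}\dot\beta\,(u+v)\,ds,\quad
u=1-\frac12\int_B^\infty\beta\xi\,ds,\quad
v=\frac12\int_B^\infty e^{-2\lambda(s-B)}\beta\xi\,ds.$$
As $\beta$ decreases to zero, the first formula gives $\lambda\xi=O(\beta)$. Since $\int_B^\infty\beta^2ds=O(\rho^{-4})$, the other two show that $u-1$ and $v$ are $O(\delta)$. Now replace $u+v$ by $1+O(\delta)$ in the first formula and integrate the main term by parts, using $|\dot\beta|+\int_B^\infty|\ddot\beta|\,ds=O(\rho^{-5})$. The result is $\zeta=O(\beta\delta)$. This proves the lemma for $j\le2$, because
$$1+\eta_0=\lambda\xi/\beta,\qquad1+\eta_1=u-v-y\xi,\qquad1+\eta_2=u+v.$$
Differentiating eq.~(\ref{E:ODE}) $j$ times gives $\eta_{j+3}=\eta_{j+1}+O(\delta|1+\eta_j|+\delta^2|1+\eta_{j-1}|)$, with the last term absent for $j=0$. The general case follows by induction.
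\end{proof}

\begin{lemma}\label{L:A}
For $h\ge1$ and fixed $j\ge0$, put $k=2h+j-1$ and write
$$w_h^{(j)}(y)=\frac{(-2\rho)^j\,(k-1)!}{\pi\rho^2|Z|^k}\,A_{h,j}.$$
Then $A_{h,j}=O(\min(1,\sqrt k/\rho))$. Moreover, $A_{h,j}=\gamma(k/|Z|)\sin(k\theta)+o(1)$ as $h\to\infty$, uniformly for $\theta\ge1/k$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:int}, $w_h=2\pi^{-3/2}\im\int_0^\infty\lambda^{2h-3/2}e^{i\pi\lambda/2}J\,d\lambda$. Lemma \ref{L:J} allows us to differentiate under this integral and to rotate its path to $\lambda=t/Z$, $t>0$. We obtain
\begin{align}
A_{h,j}&=\frac{|Z|^k}{(k-1)!}\int_0^\infty\lambda^{k-1}e^{-\lambda B}\sin\Bigl(\frac{\pi\lambda}2\Bigr)\gamma(\lambda)(1+\eta_j)\,d\lambda\label{E:A1}\\
&=\im\Bigl(e^{ik\theta}\,\mathbb E\bigl[\gamma(t/Z)(1+\eta_j)\bigr]\Bigr),\label{E:A2}
\end{align}
where $t$ has the probability density $t^{k-1}e^{-t}/(k-1)!$. Note that $k\ge j+1$.

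If $\rho^2\ge2k$, then $B\ge\rho^2/2\ge k$ and $(|Z|/B)^k=O(1)$. Since $\sin(\pi\lambda/2)\gamma(\lambda)=O(\sqrt\lambda)$, the substitution $\lambda=t/B$ in eq.~(\ref{E:A1}) bounds $|A_{h,j}|$ by a constant times $\mathbb E[\sqrt{t/B}\,(1+t^{-j})]=O(\sqrt k/\rho)$.

If $\rho^2\le2k$ or $\theta\ge1/k$, then $|Z|=O(k)$. In eq.~(\ref{E:A2}) we have $\delta\asymp1/t$, so the random variable there is $O\bigl((1+\sqrt{k/t})(1+t^{-j})\bigr)$. Its mean is bounded, which completes the first assertion, and for large $k$ so is its second moment. As $k\to\infty$, both $\eta_j$ and $Z/t-|Z|/k$ tend to zero in probability, uniformly in $y$, because $t/k\to1$ and $Z-|Z|=O(1)$. Finally, $\gamma(\lambda)$ is a uniformly continuous function of $1/\lambda$ on bounded subsets of the right half-plane. The second assertion follows.
\end{proof}

For a $2\times2$ matrix function $\Pi$, define
$$\mathcal T[\Pi]=\frac1b\sum_{\tau}\frac{\tr\bigl(\Pi(x_{\tau1})\cdots\Pi(x_{\tau b})\bigr)}{(x_{\tau1}-x_{\tau2})(x_{\tau2}-x_{\tau3})\cdots(x_{\tau b}-x_{\tau1})},$$
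where $\tau$ runs over the permutations of $\{1,\dots,b\}$. Let $W=\sum_gN^{-2g}W_{g,1}$. The main theorem of Dubrovin and Yang \cite{DY} gives, for $b\ge3$,
\begin{equation}\label{E:DY}
\sum_gN^{2-2g-b}\,W_{g,b}=-\mathcal T\begin{bmatrix}1-W'&-\frac12(W-xW'+W''/N)\\[2pt]\frac12(W-xW'-W''/N)&W'\end{bmatrix},
\end{equation}
and the matrix is an idempotent of rank one. It is a constant diagonal conjugate of their $\mathcal R_N(\sqrt N x)$. Indeed, their coefficients $NA_{N,j}$, $B_{N,j}$ and $B_{N+1,j}$ equal $\frac12[v^{j+1}]G$, $[v^j]\frac G{1+v}$ and $[v^j]\frac G{1-v}$, so the entries agree by eq.~(\ref{E:HZ}) and $(1-v^2)G'=2NG$.

\begin{lemma}\label{L:T}
Let $\Pi$ be an analytic family of idempotents of rank one. At $x_1=\dots=x_b$, the value of $\mathcal T[\Pi]$ is
$$\frac1{(b-1)!}\tr\Bigl(\Pi^{(b-1)}\bigl(\Pi\,\Pi'+(-1)^b\,\Pi'\,\Pi\bigr)\Bigr)$$
plus a fixed linear combination of traces $\tr\prod_i\Pi^{(j_i)}$ having at most $b$ factors, with $\sum j_i=b$ and all $j_i\le b-2$.
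\end{lemma}

\begin{proof}
The product of $\mathcal T[\Pi]$ with the Vandermonde determinant is analytic and antisymmetric, so $\mathcal T[\Pi]$ is analytic. By Taylor expansion and homogeneity, its diagonal value is a fixed combination of traces $\tr\prod_{i=1}^b\Pi^{(j_i)}$ with $\sum j_i=b$. The only one involving $\Pi^{(b)}$ is $\tr(\Pi\,\Pi^{(b)})$, which we eliminate by differentiating $\tr\Pi^2=1$ a total of $b$ times. As $\Pi'=\Pi\Pi'+\Pi'\Pi$ and $\Pi\Pi'\Pi=0$, the terms involving $\Pi^{(b-1)}$ then add up to $\tr\bigl(\Pi^{(b-1)}(c\,\Pi\Pi'+c'\,\Pi'\Pi)\bigr)$ for constants $c,c'$.

To find them, take
$$\Pi(x)=\frac1{1+tx^b}\begin{pmatrix}1\\x\end{pmatrix}\begin{pmatrix}1&tx^{b-1}\end{pmatrix}.$$
At $x=0$, the expression just obtained equals $c'(b-1)!\,t$. On the other hand, the coefficient of $t$ in $\tr(\Pi(x_1)\cdots\Pi(x_b))$ is $\sum_ix_i^{b-1}(x_{i+1}-x_i)$, with indices modulo $b$. Each summand cancels one factor of the cyclic denominator. By induction on $b$, the sum of $1/((x_{k_1}-x_{k_2})\cdots(x_{k_{b-1}}-x_i))$ over all orderings of the indices other than $i$ is $\prod_{k\ne i}(x_k-x_i)^{-1}$. Hence Lagrange interpolation gives
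$$[t]\,\mathcal T[\Pi]=-\sum_i\frac{x_i^{b-1}}{\prod_{k\ne i}(x_k-x_i)}=(-1)^b,$$
and $c'=(-1)^b/(b-1)!$. Transposing $\Pi$ multiplies $\mathcal T[\Pi]$ by $(-1)^b$, so the transposed family gives $c=1/(b-1)!$.
\end{proof}

\begin{theorem}\label{T:large}
For each $b\ge3$ there is a $g_0(b)$ such that, for $g\ge g_0(b)$, all zeros of $R_{g,b}$ are real, negative and simple, and they satisfy eq.~(\ref{E:loc}).
\end{theorem}

\begin{proof}
Each coefficient of eq.~(\ref{E:DY}) in $1/N$ is an identity of algebraic functions, which we continue to $x=2iy$. With $\varepsilon=1/(2N)$, eq.~(\ref{E:w}) gives $x/2-W=iw$, where $w=\rho+\sum_{h\ge1}\varepsilon^{2h}w_h$. After a constant diagonal conjugation, the matrix in eq.~(\ref{E:DY}) becomes
$$\Pi(y)=\sum_{n\ge0}\varepsilon^n\Pi_n(y)=\frac12\begin{pmatrix}1+w'&w-yw'-\frac\varepsilon2w''\\[2pt]w-yw'+\frac\varepsilon2w''&1-w'\end{pmatrix}.$$
Put $m=2g-2+b$ and $k=m+b-1=2d+1$. Taking $\mathcal T$ on the diagonal and in the variable $y$, we get from eq.~(\ref{E:diag})
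\begin{equation}\label{E:CT}
2^my^{-b}\,{\bf C}_{g,b}(z)=-[\varepsilon^m]\,\mathcal T[\Pi].
\end{equation}
The matrix $\Pi_0$ is bounded. For $j\le b$ and $n+j\ge1$, we have
\begin{equation}\label{E:Pi}
\Pi_n^{(j)}=O\Bigl((n+j-1)!\,\rho^{-j}|Z|^{-n}\min\bigl(1,\sqrt{n+j}/\rho\bigr)\Bigr).
\end{equation}
For $n\ge2$ this follows from Lemma \ref{L:A} and eq.~(\ref{E:Z}). For $n\le1$ it follows by differentiating $y/\rho$, $1/\rho$ and $\rho^{-3}$.

Expand eq.~(\ref{E:CT}) by Lemma \ref{L:T} into traces of products $\prod_i\Pi_{n_i}^{(j_i)}$, and set $k_i=n_i+j_i$. Then $\sum k_i=k+1$, and at least two of the $j_i$ are positive. Write $\max k_i=k+1-p$, so that $1\le p\le(1-\frac1b)(k+1)$. There are $O(p^b)$ products with a given $p$. In eq.~(\ref{E:Pi}), use the second entry of the minimum for the second largest $k_i$ and the first entry for the others. Each product is then $O(\sqrt p\,p!\,(k-p)!\,\rho^{-b-1}|Z|^{-m})$. Furthermore,
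$$\sum_{2\le p\le(1-1/b)(k+1)}p^{b+1}\,p!\,(k-p)!=O((k-2)!),$$
because for large $k$ the terms with $p\ge b+4$ satisfy $\binom kp\ge\binom k{b+4}$. The products with $p\ge2$ therefore contribute
\begin{equation}\label{E:err}
O\bigl((k-2)!\,\rho^{-b-1}|Z|^{-m}\bigr).
\end{equation}

A product with $p=1$ consists of $\Pi_m^{(b-1)}$, $\Pi_0'$ and copies of $\Pi_0$. By Lemma \ref{L:T}, these products contribute $1/(b-1)!$ times
$$\tr\Bigl(\Pi_m^{(b-1)}\bigl(\Pi_0\Pi_0'+(-1)^b\Pi_0'\Pi_0\bigr)\Bigr)=
\begin{cases}\dfrac{w_h^{(b)}}{2\rho}+\dfrac{(b-2)\,y\,w_h^{(b-1)}}{2\rho^3},&m=2h,\\[10pt]
-\dfrac{w_h^{(b+1)}}{4\rho^2},&m=2h+1.\end{cases}$$
By Lemma \ref{L:A}, the term with $w_h^{(b-1)}$ is absorbed in eq.~(\ref{E:err}). Applying Lemma \ref{L:A} to the remaining term and using eq.~(\ref{E:Z}), we find in both cases
$$[\varepsilon^m]\,\mathcal T[\Pi]=(-1)^b\,\frac{2^{b-1}\rho^{b-3}(k-1)!}{\pi\,(b-1)!\,|Z|^k}\Bigl(\gamma(k/|Z|)\sin(k\theta)+o(1)\Bigr)$$
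as $g\to\infty$, uniformly for $\theta\ge1/k$. By eq.~(\ref{E:CT}) and Theorem \ref{T:pos}, $R_{g,b}(z)$ has the sign of the last factor.

For $0\le l\le d-1$ we have $1/k\le\theta_l<\pi/2$ and $k\theta_l=(l+\frac12)\pi+\frac12\theta_l$. Hence $(-1)^l\sin(k\theta_l)\ge1/\sqrt2$. Since $\gamma>1$ on the positive axis, Lemma \ref{L:sign} applies for all large $g$.
\end{proof}

\begin{corollary}
Fix $b\ge1$ and let $g\to\infty$. For each $z<0$, the proportion of the zeros of $R_{g,b}$ lying in $[z,0)$ tends to $2\theta(z)/\pi$. The coefficients of $R_{g,b}(z)/R_{g,b}(1)$ form an asymptotically normal distribution.
\end{corollary}

\begin{proof}
The first statement follows from eq.~(\ref{E:loc}). For the second we use Harper's argument \cite{Ha}. The distribution is that of a sum of independent Bernoulli variables with means $1/(1-z_l)$. A positive proportion of the $z_l$ lie in $[-2,-1]$, so the variance tends to infinity and the central limit theorem applies.
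\end{proof}

\end{document}
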